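\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=red,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\YY}{\mathbb{Y}}
\newcommand{\tO}{\widetilde{O}}
\newcommand{\dd}{\mathrm{d}}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\hat}{\widehat}
\renewcommand{\tilde}{\widetilde}
\DeclareMathOperator{\osc}{osc}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{assumption}{Assumption}

\begin{document}

\title[Berry-Esseen bounds under convexity]{Optimal Berry-Esseen bounds for convex regression and log-concave density estimation}
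\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The convex least squares estimator and the log-concave maximum likelihood estimator converge pointwise to a non-Gaussian law, defined implicitly through the invelope of integrated Brownian motion. We determine the accuracy of this approximation at smooth points of positive curvature. In convex regression the Kolmogorov distance is at most $n^{-2/5}$ up to logarithmic factors, and no estimator has a smaller order uniformly over the smoothness class. For the log-concave estimator the distance is of exact order $n^{-1/5}$: we prove an Edgeworth expansion with an explicit first term. We also obtain rates for the derivative and the mode, and a tuning-free confidence interval for a convex regression function with coverage error $n^{-2/5}$ up to logarithmic factors. The main tool is a deterministic inequality showing that an integrated convex fit is a Lipschitz function of the cumulative data, with exponentially decaying boundary effects.
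\end{abstract}

\maketitle

\section{Introduction}

\subsection{Overview}

Pointwise limit theory for shape-constrained estimators is built around two non-Gaussian laws. Monotonicity leads to Chernoff's distribution. Convexity leads to the law found by Groeneboom, Jongbloed and Wellner \cite{GJWa,GJWb}. Han and Kato \cite{HK} raised the question of how accurate such non-standard approximations are, and proved a Berry-Esseen bound of order $n^{-1/3}$, up to logarithms, for Chernoff's distribution in isotonic regression. For the second law we know of no rate of convergence in any model. This paper finds the rate in its two principal instances, convex regression and log-concave density estimation.

Let $W$ be a standard two-sided Brownian motion and let $\YY(t)=\int_0^tW(s)\,\dd s+t^4$. By \cite[Theorem 2.1]{GJWa} there is an almost surely unique function $\HH$, called the \emph{invelope}, such that
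\begin{equation}\label{eq:invelope}
\HH\ge\YY,\qquad \HH''\text{ is convex},\qquad \int(\HH-\YY)\,\dd\HH'''=0 .
\end{equation}
Write $G$ for the distribution function of $\HH''(0)$. Let $T_n$ be the error at a point $x_0$ of the convex least squares estimator (LSE), or of minus the logarithm of the log-concave maximum likelihood estimator (MLE), divided by its natural scale, which is of order $n^{-2/5}$. Then $T_n$ converges in law to $G$; see \cite{GJWb,GS} for regression and \cite{BRW} for log-concave densities.

Suppose that the target has four bounded derivatives near $x_0$ and positive curvature there. For convex regression, with fixed or random design, we prove
\begin{equation}\label{eq:intro1}
\sup_{s}|\Prob(T_n\le s)-G(s)|\lesssim n^{-2/5}\,\mathrm{polylog}(n),
\end{equation}
together with a lower bound of order $n^{-2/5}$ over the smoothness class, valid for every estimator. For a log-concave density $f_0$ we prove, uniformly in $s$,
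\begin{equation}\label{eq:intro2}
\begin{split}
\Prob(T_n\le s)=G(s)&-\frac{n^{-1/5}}{2}\Big(\frac{24f_0(x_0)^2}{|(\log f_0)''(x_0)|}\Big)^{2/5}G''(s)\\
&+O\big(n^{-2/5}\,\mathrm{polylog}(n)\big).
\end{split}
\end{equation}
So the two estimators share their rate of estimation and their limit, but approach that limit at different speeds. The expansion \eqref{eq:intro2} gives the order and the constant of the approximation error for every such density.

As in \cite{HK}, we combine localization, a Hungarian coupling and anti-concentration. In the isotonic problem these ingredients are joined by the max-min formula, which turns an event about the estimator into a comparison of two independent suprema. Convex estimators are described instead by a fourth order obstacle problem such as \eqref{eq:invelope}. The known proofs of the limit theorem use tightness and uniqueness, which give no rate. We replace the max-min formula by a stability theorem for the obstacle problem: if the cumulative data change by $\epsilon$ in supremum norm, the integrated fit changes by at most $3\epsilon$, up to an exponentially small boundary term (Theorem \ref{thm:stab}).

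The closest earlier inequality is the convex version of Marshall's lemma due to D\"umbgen, Rufibach and Wellner \cite{DRW}; see also \cite{BW}. It compares a fit with a function that already satisfies the constraint. Here both data sets are noisy, and their difference is far smaller than the noise. For the log-concave projection, Barber and Samworth \cite{BS} prove H\"older continuity from Wasserstein to Hellinger distance. Our localization adapts the test function arguments of \cite{GJWb,DFJ,DR}. We count knots with the degrees of freedom identity of Meyer and Woodroofe \cite{MW}. The idea of obtaining a pivot from a bandwidth read off the convex fit is due to Deng, Han and Sen \cite{DHS}, who prove asymptotically exact coverage without a rate.

Section \ref{sec:main} states the results. Sections \ref{sec:stab}, \ref{sec:loc} and \ref{sec:anti} treat stability, localization and anti-concentration, and Section \ref{sec:proofs} completes the proofs. Section \ref{sec:final} lists open questions. The appendix contains the coupling lemma and the results quoted from the literature.

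\subsection{Notation}
Constants $c,C$, and those implicit in $\lesssim$, $\asymp$ and $O(\cdot)$, depend only on the number $K$ in Assumption \ref{ass} and on the law of the regression errors. We write $\tO(y)$ for a possibly random quantity whose absolute value is at most $C(\log n)^{\zeta}y$, where $C$ is nonrandom and $\zeta$ is an absolute constant. The sample size $n$ is always large. \emph{With high probability} means with probability $1-O(n^{-10})$. The derivative of a convex function is its right derivative. For a c\`adl\`ag function $M$, $\osc(M;I)$ is the diameter of $\{M(t),M(t-):t\in I\}$.

\section{Main results}\label{sec:main}

\subsection{Assumptions}
In each of the two models there is a convex target $g_0$, a convex estimator $\hat g_n$, a density $w$ and a noise level $\sigma$.

\smallskip
\noindent\textbf{Model (R).} We observe $Y_i=f_0(X_i)+\xi_i$, $1\le i\le n$, where $f_0:[0,1]\to\R$ is convex. The errors are i.i.d.\ with mean zero, variance $\sigma^2>0$, and a moment generating function that is finite near zero. Either $X_i=i/n$, in which case $w=1$ on $[0,1]$, or the $X_i$ are i.i.d.\ with density $w$ on $[0,1]$ and independent of the errors. We put $g_0=f_0$. The estimator $\hat g_n=\hat f_n$ is the convex LSE, interpolated linearly between design points.

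\smallskip
\noindent\textbf{Model (L).} We observe i.i.d.\ $X_1,\dots,X_n$ with log-concave density $f_0$ on $\R$, and $\hat f_n$ is the log-concave MLE. We put $g_0=-\log f_0$, $\hat g_n=-\log\hat f_n$, $w=f_0$ and $\sigma=1$.

\begin{assumption}\label{ass}
For some $K\ge1$, the interval $[x_0-1/K,x_0+1/K]$ lies in the interior of the domain of $g_0$. On this interval $g_0\in C^4$, $w\in C^2$, and
\[
\max_{0\le j\le4}|g_0^{(j)}|\le K,\qquad \max_{0\le j\le2}|w^{(j)}|\le K,\qquad g_0''\ge1/K,\qquad w\ge1/K .
\]
In model (R), also $\sup_{[0,1]}|f_0|\le K$.
\end{assumption}

With $w_0=w(x_0)$, define the local bandwidth and the local scale by
\begin{equation}\label{eq:scales}
h=\Big(\frac{24\sigma}{g_0''(x_0)}\Big)^{2/5}(nw_0)^{-1/5},\qquad a=\frac{g_0''(x_0)h^2}{24}=\frac{\sigma}{\sqrt{nw_0h}} .
\end{equation}
Thus $h\asymp n^{-1/5}$ and $a\asymp n^{-2/5}$. The standardized errors are
\[
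T_n=\frac{\hat g_n(x_0)-g_0(x_0)}{a},\qquad T_n'=\frac{\hat g_n'(x_0)-g_0'(x_0)}{a/h}.
\]
They may be defined arbitrarily on the exponentially unlikely event that $x_0$ is not interior to the range of the $X_i$.

\subsection{Oracle considerations}
The following heuristic, which is not used in the proofs, suggests the answer. Average the responses over $[x_0-h,x_0+h]$. The normal approximation for the noise has error $(nh)^{-1/2}\asymp h^2$. After standardization, the cubic Taylor term of $f_0$ has size $h$ but cancels by symmetry, and the quartic term has size $h^2$. In density estimation the number of observations in the window is binomial, so its variance carries a factor $1-2w_0h+o(h)$. This effect does not cancel. We therefore expect errors of order $n^{-2/5}$ in (R) and $n^{-1/5}$ in (L).

The first of these orders cannot be improved by changing the estimator, or by correcting the limit law using the derivatives of $f_0$ at $x_0$.

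\begin{proposition}[Lower bound]\label{prop:lower}
Consider model (R) with $X_i=i/n$, standard normal errors and $x_0=1/2$. Let $f_*(x)=(x-1/2)^2$. Let $\mathcal C$ consist of the convex functions $f$ that satisfy Assumption \ref{ass} with $K=4$ and for which $f-f_*$ is constant in some neighborhood of $x_0$. For all estimators $\tilde f_n$ of $f(x_0)$ and every tight sequence of distribution functions $G_n$,
\[
\liminf_{n\to\infty}\,n^{2/5}\sup_{f\in\mathcal C}\sup_{s}\Big|\Prob_f\Big(\frac{\tilde f_n-f(x_0)}{a}\le s\Big)-G_n(s)\Big|>0 .
\]
\end{proposition}

\begin{proof}
The numbers $a$ and $h$ are the same for all $f\in\mathcal C$. By tightness there is $c_0>0$ such that $\sup_s\{G_n(s)-G_n(s-d)\}\ge c_0d$ for all $n$ and $d\in(0,1]$. Put $\eta=c_0^2/4$. Take a smooth $\phi:\R\to[0,1]$ that is supported in $[-1,1]$ and equals one near zero, and set
\[
f_n(x)=f_*(x)+da\,\phi\Big(\frac{x-x_0}{\eta h}\Big),\qquad d=c_1h^2 .
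\]
The $j$th derivative of $f_n-f_*$ is $O(c_1\eta^{-j}h^{4-j})$. Hence $f_n\in\mathcal C$ for a small fixed $c_1>0$ and large $n$. The total variation distance between the two laws of the data is at most $\frac12da(2\eta nh+1)^{1/2}\le d\sqrt\eta$.

Let $\Delta_n$ be the double supremum in the statement. Since $f_n(x_0)=f_*(x_0)+da$, evaluating the event $\{\tilde f_n\le f_*(x_0)+as\}$ under both laws gives
\[
G_n(s)-G_n(s-d)\le2\Delta_n+d\sqrt\eta\qquad\text{for all }s.
\]
Therefore $\Delta_n\ge c_0d/4$.
\end{proof}

\subsection{Berry-Esseen bounds}
Assumption \ref{ass} is in force in all four theorems. They are proved in Section \ref{sec:proofs}.

\begin{theorem}[Convex regression]\label{thm:R}
In model (R),
\[
\sup_{s\in\R}|\Prob(T_n\le s)-G(s)|=\tO(n^{-2/5}).
\]
\end{theorem}

The bound is uniform over all $f_0$ and $w$ that satisfy Assumption \ref{ass} with a given $K$. By Proposition \ref{prop:lower} it is optimal in this uniform sense, apart from the logarithmic factor.

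\begin{theorem}[Log-concave density estimation]\label{thm:L}
The function $G$ has bounded derivatives of all orders. In model (L),
\[
\sup_{s\in\R}\Big|\Prob(T_n\le s)-G(s)+\frac{f_0(x_0)h}{2}\,G''(s)\Big|=\tO(n^{-2/5}).
\]
In particular,
\[
\lim_{n\to\infty}n^{1/5}\sup_{s\in\R}|\Prob(T_n\le s)-G(s)|=\frac12\Big(\frac{24f_0(x_0)^2}{g_0''(x_0)}\Big)^{2/5}\|G''\|_\infty>0 .
\]
Both statements also hold with $\{f_0(x_0)-\hat f_n(x_0)\}/\{af_0(x_0)\}$ in place of $T_n$.
\end{theorem}

Let $\hat m_n$ be the smallest minimizer of $\hat g_n$. In model (L) this is the mode of the MLE.

\begin{theorem}[Derivative and mode]\label{thm:der}
In both models,
\[
\sup_{s\in\R}|\Prob(T_n'\le s)-\Prob(\HH'''(0)\le s)|=\tO(n^{-1/5}).
\]
If $g_0'(x_0)=0$, then
\[
\sup_{s\in\R}\Big|\Prob\Big(\frac{\hat m_n-x_0}{h}\le s\Big)-\Prob\Big(-\frac{\HH'''(0)}{24}\le s\Big)\Big|=\tO(n^{-1/5}).
\]
\end{theorem}

The scale $a$ involves the unknown curvature. In regression, the accuracy of Theorem \ref{thm:R} can be attained without estimating it. For a convex function $g$ put
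\[
J_g(x;r)=\frac1{2r}\int_{x-r}^{x+r}g-\frac1r\int_{x-r/2}^{x+r/2}g .
\]
This equals $\int_0^1\{\bar g(rs)-\bar g(rs/2)\}\,\dd s$, where $\bar g(y)=\{g(x+y)+g(x-y)\}/2$ is even and convex. Hence $J_g(x;r)$ is nonnegative, continuous and nondecreasing in $r$. If $g$ is convex on $\R$ and not affine, the equation $\sqrt r\,J_g(0;r)=1$ therefore has a unique solution $r(g)$. Define
\[
\mathbb L=\sqrt{r(\HH'')}\;\HH''(0).
\]
Let $\hat\sigma$ be an estimator such that
\begin{equation}\label{eq:sigma}
\Prob(|\hat\sigma/\sigma-1|>n^{-2/5})=O(n^{-2/5}).
\end{equation}
For example, order the data by $X_i$ and take $\hat\sigma^2=(2n)^{-1}\sum_{i<n}(Y_{i+1}-Y_i)^2$. As $f_0$ has bounded variation, $\E(\hat\sigma^2-\sigma^2)^4=O(n^{-2})$, which gives \eqref{eq:sigma}. Let $\hat r$ solve $\sqrt{nr}\,J_{\hat f_n}(x_0;r)=\hat\sigma$ with $x_0\pm r$ in the range of the design. If there is no unique such solution, put $\hat r=1$.

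\begin{theorem}[Tuning-free inference]\label{thm:CI}
In model (R) with $w=1$, under \eqref{eq:sigma},
\[
\sup_{s\in\R}\Big|\Prob\Big(\frac{\sqrt{n\hat r}\,\{\hat f_n(x_0)-f_0(x_0)\}}{\hat\sigma}\le s\Big)-\Prob(\mathbb L\le s)\Big|=\tO(n^{-2/5}).
\]
The law of $\mathbb L$ is continuous. If $\Prob(|\mathbb L|\le q)=1-\alpha$, then the interval $\hat f_n(x_0)\pm q\hat\sigma/\sqrt{n\hat r}$ covers $f_0(x_0)$ with probability $1-\alpha+\tO(n^{-2/5})$.
\end{theorem}

\subsection{Proof sketch}
In local coordinates, the estimator satisfies the optimality conditions of a Gaussian convex fit on a window of polylogarithmic length. The error in the cumulative data is $\epsilon=\tO(n^{-2/5})$. A projective change of variable, which preserves convexity, removes the larger error that the slope of $w$ would otherwise cause.

We compare both the estimator and $\HH''$ with a Gaussian fit on a circle. By the stability theorem the integrated fits differ by $\tO(\epsilon)$. If the Gaussian fit has no knot within distance $\rho$ of the origin, convexity shows that the values at the origin differ by $\tO(\epsilon)/\rho$. Stein's identity bounds the expected number of knots, and rotation invariance turns this into a bound on the lower tail of $\rho$.

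The mean of the noise over the circle shifts the fit and does not move its knots. This gives anti-concentration conditionally on $\rho$, so only logarithms are lost. Two effects of order $n^{-1/5}$ remain. The cubic Taylor term is odd, and it cancels by reflection in the Cameron--Martin formula. In model (L), the Brownian bridge lowers the variance of the mean of the noise, and the heat equation converts this into the term $G''$.

\section{Stability}\label{sec:stab}

\begin{definition}
A \emph{convex pair} $(g,\Gamma)$ on an interval consists of a continuous convex function $g$ and a locally absolutely continuous function $\Gamma\ge0$, such that $g$ is affine on every interval on which $\Gamma>0$. The zeros of $\Gamma$ are the \emph{touch points}. They are \emph{$\ell$-dense} in $I$ if every closed subinterval of $I$ of length $\ell$ contains one.
\end{definition}

If $F$ is a primitive of $g$, these are the optimality conditions for fitting a convex function to the cumulative data $X=F-\Gamma'$. For example, $(\HH'',\HH-\YY)$ is a convex pair with $X(t)=W(t)+4t^3$.

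\begin{theorem}[Two-sample Marshall inequality]\label{thm:stab}
Let $R,\ell>0$. Let $(g_1,\Gamma_1)$ and $(g_2,\Gamma_2)$ be convex pairs on $[-R,R]$, each with $\ell$-dense touch points. Let $F_i$ be a primitive of $g_i$ and put $X_i=F_i-\Gamma_i'$. Suppose that $|X_1-X_2|\le\epsilon$ almost everywhere. Then for every integer $k\ge1$ with $3k\ell\le R$,
\[
\max_{|t|\le R-3k\ell}|F_1(t)-F_2(t)|\le3\epsilon+2^{1-k}R\max_{[-R,R]}|g_1-g_2| .
\]
\end{theorem}

\begin{proof}
Put $F=F_1-F_2$ and $U=\Gamma_1-\Gamma_2$. We use only the following three properties.
\begin{enumerate}
\item[(i)] $F\in C^1$ and $|U'-F|\le\epsilon$ almost everywhere.
\item[(ii)] $F'$ is concave on intervals where $U>0$ and convex on intervals where $U<0$.
\item[(iii)] Every closed subinterval of length $\ell$ contains a point where $U\le0$ and a point where $U\ge0$.
\end{enumerate}
For (ii), note that $U>0$ forces $\Gamma_1>0$, so that $g_1$ is affine; the other case is symmetric. The three properties are preserved when $(F,U)$ is replaced by $(-F,-U)$ or by $(F(-t),-U(-t))$.

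On an interval where $F>\epsilon$, the function $U$ is strictly increasing. By (iii) such an interval has length at most $2\ell$. The same holds where $F<-\epsilon$. In particular $|F|\le\epsilon$ somewhere. Writing $m(r)=\max_{|t|\le r}|F(t)|$, we get $m(R)\le\epsilon+2R\max|F'|$. By iteration, it now suffices to prove
\begin{equation}\label{eq:doubling}
m(r+3\ell)-3\epsilon\ge2\{m(r)-3\epsilon\}\qquad\text{if }m(r)>3\epsilon\text{ and }r+3\ell\le R .
\end{equation}

We may assume that $F(t_0)=m(r)$ for some $|t_0|\le r$. The component of $\{F>\epsilon\}$ containing $t_0$ has length at most $2\ell$, and $F=\epsilon$ at its ends. So $F$ attains its maximum over this component at an interior point $t_1$, and
\[
|t_1|<r+2\ell,\qquad F(t_1)\ge m(r),\qquad F'(t_1)=0 .
\]
After a reflection we may assume that $U(t_1)\ge0$. Then $U>0$ immediately to the right of $t_1$. Let $t_1+L$ be the next zero of $U$. By (iii), $0<L\le\ell$.

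For $0\le s\le L$ put $\varphi(s)=F(t_1)-F(t_1+s)$. By (ii) $\varphi'$ is convex, and $\varphi(0)=\varphi'(0)=0$. Hence $\varphi'(s)/s$ is nondecreasing, and so is $\varphi(s)/s^2=\int_0^1s^{-1}\varphi'(vs)\,\dd v$. It follows that $\int_0^L\varphi\le L\varphi(L)/3$. By (i),
\[
0\ge U(t_1+L)-U(t_1)\ge\int_0^L\{F(t_1)-\varphi(s)-\epsilon\}\,\dd s\ge L\Big\{F(t_1)-\epsilon-\frac{\varphi(L)}3\Big\}.
\]
Therefore $-F(t_1+L)=\varphi(L)-F(t_1)\ge2F(t_1)-3\epsilon$. This proves \eqref{eq:doubling}.
\end{proof}

We will also use an elementary consequence of convexity.

\begin{lemma}\label{lem:convex}
Let $d$ be convex on $[-4r,4r]$. Suppose that each of the four intervals $\pm[r,2r]$ and $\pm[3r,4r]$ contains a point where $|d|\le B$. Then $|d(0)|\le5B$ and $|d'(0)|\le2B/r$.
\end{lemma}

\begin{proof}
Call the points $p_1<p_2<p_3<p_4$. On $(p_2,p_3)$ the derivative lies between the slopes of the chords over $[p_1,p_2]$ and $[p_3,p_4]$. Both slopes are at most $2B/r$ in absolute value. Integrating from $0$ to $p_3$ bounds $d(0)$.
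\end{proof}

\section{Localization}\label{sec:loc}

From now on we fix
\[
R=(\log n)^2,\qquad \ell=(\log n)^{2/3}.
\]

\subsection{A preliminary estimate}

\begin{lemma}\label{lem:test}
Let $\Gamma\ge0$ be locally absolutely continuous on an open interval. Suppose that $\Gamma'=A-M$, where $A$ and $M$ are c\`adl\`ag and $A$ has locally bounded variation. Let $\tau_1<\tau_2$ be zeros of $\Gamma$. There is a function $\chi:[\tau_1,\tau_2]\to[0,1]$, equal to one on $(\tau_1,\tau_2)$, such that for every Lipschitz convex function $q$ on $[\tau_1,\tau_2]$,
\[
\int_{[\tau_1,\tau_2]}\chi q\,\dd A\ge-6\|q\|_\infty\osc(M;[\tau_1,\tau_2]).
\]
\end{lemma}

\begin{proof}
We have $(A-M)(\tau_i-)\le0\le(A-M)(\tau_i)$. So some convex combination $A_i^*$ of $A(\tau_i-)$ and $A(\tau_i)$ equals the same combination $M_i^*$ of $M(\tau_i-)$ and $M(\tau_i)$. Choose $\chi(\tau_1)$ and $\chi(\tau_2)$ so that $\chi\,\dd A$ has masses $A(\tau_1)-A_1^*$ and $A_2^*-A(\tau_2-)$ at the two ends. Integrating by parts twice,
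\begin{align*}
0\le\int\Gamma\,\dd q'&=-\int q'(A-M)\\
&=\int\chi q\,\dd A-\Big[q(\tau_2)M_2^*-q(\tau_1)M_1^*-\int q'M\Big].
\end{align*}
The bracket is unchanged when a constant is added to $M$, and convexity gives $\int|q'|\le4\|q\|_\infty$. The claim follows.
\end{proof}

\subsection{Localization}
The next lemma will be applied to the two estimators, to the invelope and to the Gaussian fit of Section \ref{sec:anti}.

\begin{lemma}\label{lem:loc}
Let $(g,\Gamma)$ be a convex pair on an open interval $D\supset[-3R,3R]$ of length $|D|\le\infty$. Let $\gamma\in C^2(D)$ and put $e=g-\gamma$. Suppose that $\Gamma'=A-M$ as in Lemma \ref{lem:test}, with $\dd A=u\,\dd\nu$ for a function $u$ and a positive measure $\nu$. Assume that
\begin{enumerate}
\item[(a)] $c\le\gamma''\le C$ on $D$;
\item[(b)] $\nu(I)\ge c|I|$ for all intervals $I\subset D$ with $|I|\ge1$;
\item[(c)] $ue\ge0$ and $|u|\ge c\min(|e|,|D|^2)$ on $D$;
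\item[(d)] $\osc(M;I)\le(1+|I|)\log n$ for all intervals $I\subset D$ that meet $[-3R,3R]$;
\item[(e)] $D$ contains a touch point on each side of $[-3R,3R]$.
\end{enumerate}
Then the touch points are $\ell$-dense in $[-3R,3R]$. Moreover $|e|\lesssim\ell^2$ and $|e'|\lesssim\ell$ on $[-2R,2R]$.
\end{lemma}

\begin{proof}
Let $(\tau_1,\tau_2)$ be a component of $\{\Gamma>0\}$ that meets $[-3R,3R]$. By (e) its ends are touch points. Let $L=\tau_2-\tau_1$ and $E=\max_{[\tau_1,\tau_2]}|e|$. On this interval $-C\le e''\le-c$. Hence $E\gtrsim L^2$ and $|e'|\le2E/L+CL\lesssim E/L$. Consequently,
\begin{equation}\label{eq:concave}
|e|\ge E/2\gtrsim L^2\quad\text{on a subinterval of length at least }c'L,
\end{equation}
where $c'>0$ is a constant. If $c'L\ge1$, apply Lemma \ref{lem:test} with the convex function $q=-e$. By (b), (c) and (d),
\[
EL^3\lesssim\int\chi eu\,\dd\nu\le6E(1+L)\log n .
\]
In all cases $L\lesssim\sqrt{\log n}=o(\ell)$. This proves the first claim.

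Every closed interval of length $3\ell$ in $[-3R,3R]$ now contains touch points $\tau_1,\tau_2$ with $\tau_2-\tau_1\ge\ell$. Lemma \ref{lem:test} with $q=\pm1$ gives $|\int\chi u\,\dd\nu|\lesssim(\tau_2-\tau_1)\log n$. Either $e$ vanishes somewhere in $[\tau_1,\tau_2]$, or $u$ has constant sign there. In both cases (b) and (c) give a point where $|e|\lesssim\log n\le\ell^2$, because $|D|^2\ge(\log n)^4$. For $|t|\le2R$, the second claim follows from Lemma \ref{lem:convex} applied to $d(s)=g(t+s)-\gamma(t)-\gamma'(t)s$, with $r=3\ell$ and $B\asymp\ell^2$.
\end{proof}

\section{Anti-concentration}\label{sec:anti}

\subsection{A periodic fit}
Put $m=2n+1$ and $\delta=2R/m$. For a continuous path $V$ on $[-R,R]$ define
\[
Z_j=\delta^{-1}\{V(j\delta+\delta/2)-V(j\delta-\delta/2)\},\qquad |j|\le n .
\]
We read indices modulo $m$ and write $(\Delta z)_j=z_{j+1}-2z_j+z_{j-1}$. Let $(e_j)$ be the Euclidean projection of $(Z_j)$ onto the polyhedron
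\[
\{z\in\R^m:(\Delta z)_j\ge-24\delta^2\text{ for all }j\}.
\]
Let $g^V$ be the function on $\R$ that takes the value $e_j+12(j\delta)^2$ at $j\delta$, $j\in\mathbb Z$, and is linear in between. It is convex. Its kinks, called \emph{knots}, are the points $j\delta$ at which the constraint is strict. There is a knot in every period, since $\sum_j(\Delta e)_j=0$. Let $\rho(V)$ be the smaller of one and the distance from the origin to the nearest knot.

Let $V^-(t)=-V(-t)$ denote the reflected path. The definition gives
\begin{equation}\label{eq:sym}
g^{V+ct}=g^V+c,\qquad \rho(V+ct)=\rho(V),\qquad g^{V^-}(t)=g^V(-t),
\end{equation}
for every real $c$. Call $V$ \emph{regular} if
\[
|V(t)-V(s)|\le(\log n)^{3/4}(|t-s|+\delta)^{1/2}\qquad\text{for all }s,t\in[-R,R].
\]
By Gaussian tail bounds and a union bound over the grid, $W$ satisfies this with high probability, even with an extra factor $1/2$ on the right.

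\begin{definition}
A function $g$ is an \emph{$\epsilon$-fit} to $V$ if it belongs to a convex pair $(g,\Gamma)$ on $[-R,R]$ with $\ell$-dense touch points, and for some real number $c_0$,
\[
\Big|\int_0^tg-\Gamma'(t)-4t^3-V(t)-c_0\Big|\le\epsilon\qquad\text{for almost all }|t|\le R .
\]
\end{definition}

In that case $g+c_1+c_2t$ is an $\epsilon$-fit to $V+c_1t+c_2t^2/2$.

\begin{lemma}\label{lem:compare}
Let $V$ be regular. Then $|g^V(t)-12t^2|\lesssim\ell^2$ and $|(g^V)'(t)-24t|\lesssim\ell$ for $|t|\le2R$. If $g$ is an $\epsilon$-fit to $V$ with $\epsilon\ge n^{-1/2}$ and $\max_{[-R,R]}|g|\le n$, then
\begin{gather}
\int_s^t(g-g^V)=\tO(\epsilon)\qquad\text{for }|s|,|t|\le R/2,\label{eq:cmp1}\\
|g(0)-g^V(0)|\le\frac{\tO(\epsilon)}{\rho(V)},\qquad |g'(0)-(g^V)'(0)|\le\frac{\tO(\epsilon)}{\rho(V)^2}.\label{eq:cmp2}
\end{gather}
\end{lemma}

\begin{proof}
The Karush--Kuhn--Tucker conditions give $e_j-Z_j=(\Delta y)_j$ with multipliers $y_j\ge0$ that vanish at the knots. Let $\Gamma^V$ interpolate the values $\delta^2y_j$ at $j\delta$ linearly. Then $(g^V,\Gamma^V)$ is a convex pair on $\R$, and $(\Gamma^V)'=A-M$, where $A$ and $M$ are step functions with jumps $\delta e_j$ and $\delta Z_j$ at $j\delta$.

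Lemma \ref{lem:loc} applies with $D=\R$, $\gamma=12t^2$, $u=g^V-\gamma$, and $\nu$ giving mass $\delta$ to each grid point. Condition (d) follows from regularity and periodicity. This proves the first claim and shows that the touch points are $\ell$-dense. On $[-R,R]$, up to additive constants, $A(t)=\int_0^tg^V-4t^3+\tO(\delta)$ and $M=V+\tO(\sqrt\delta)$. So $g^V$ is an $\tO(n^{-1/2})$-fit to $V$.

Apply Theorem \ref{thm:stab} to $g$ and $g^V$ with $k=\lfloor R/(6\ell)\rfloor\asymp(\log n)^{4/3}$. The boundary term is $o(1/n)$, which gives \eqref{eq:cmp1}. Suppose that $\rho=\rho(V)>0$. On $[-\rho,\rho]$ the function $g-g^V$ is convex. By \eqref{eq:cmp1}, each subinterval of length $\rho/4$ contains a point where it is $\tO(\epsilon)/\rho$. Lemma \ref{lem:convex} gives \eqref{eq:cmp2}.
\end{proof}

\subsection{The distance to the nearest knot}
Put
\[
S=W(R)-W(-R),\qquad W^\circ(t)=W(t)-\frac{St}{2R}.
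\]
The path $W^\circ$ on $[-R,R]$ is independent of $S\sim\mathcal N(0,2R)$.

\begin{lemma}\label{lem:knots}
Uniformly in $r\ge0$, $\Prob(\rho(W)\le r)=\tO(r+1/n)$.
\end{lemma}

\begin{proof}
For $V=W$ the $Z_j$ are i.i.d.\ $\mathcal N(0,1/\delta)$. Let $k$ be the number of knots in a period. Exactly $m-k$ constraints are active at $(e_j)$, so the face containing this point in its relative interior has dimension at least $k$. Lemma \ref{lem:df} gives
\[
\E k\le\E\,\delta\sum_jZ_je_j .
\]
The polyhedron is invariant under adding constants, so $(e_j)$ and $(Z_j)$ have the same mean $\bar Z=S/(2R)$. The slopes $(e_{j+1}-e_j)/\delta$ sum to zero around the circle, and each step lowers the slope by at most $24\delta$. They are therefore bounded by $48R$ in absolute value, and $\sum_j|e_{j+1}-e_j|\le96R^2$. Summation by parts gives
\[
\delta\sum_jZ_je_j=\frac{S^2}{2R}+\delta\sum_j(Z_j-\bar Z)e_j\le\frac{S^2}{2R}+96R^2\osc(W^\circ;[-R,R]).
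\]
Hence $\E k\lesssim R^{5/2}$. By cyclic symmetry each grid point is a knot with probability $\E k/m$. The interval $[-r,r]$ contains at most $2r/\delta+1$ grid points, and a union bound completes the proof.
\end{proof}

\begin{lemma}\label{lem:CM}
Let $|b|\lesssim n^{-1/5}$ and $W_b(t)=W(t)+bt^4/4$. Uniformly over Borel sets $\mathcal A$ of paths on $[-R,R]$,
\begin{gather*}
\Prob(W_b\in\mathcal A)\le2\Prob(W\in\mathcal A)+O(n^{-10}),\\
\Prob(W_b\in\mathcal A)-\Prob(W\in\mathcal A)=\tO(n^{-1/5}).
\end{gather*}
If $\mathcal A$ is invariant under $V\mapsto V^-$, the last difference is $\tO(n^{-2/5})$.
\end{lemma}

\begin{proof}
By the Cameron--Martin formula, $\Prob(W_b\in\mathcal A)=\E[\Lambda;W\in\mathcal A]$. Here $\Lambda=e^{\Xi-v/2}$, where $\Xi=b\int_{-R}^Rt^3\,\dd W$ has variance $v=2b^2R^7/7$. We have $\E[\Lambda;\Lambda>2]=O(n^{-10})$ and $\E|\Lambda-1|\lesssim\sqrt v$. This gives the first two claims.

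Reflection preserves the law of $W$ and changes the sign of $\Xi$. For invariant $\mathcal A$ we may therefore replace $\Lambda$ by $e^{-v/2}\cosh\Xi$. Finally, $\E|e^{-v/2}\cosh\Xi-1|\le2(1-e^{-v/2})\le v$.
\end{proof}

In particular, Lemma \ref{lem:knots} also holds for $W_b$. Integrating the tail bound gives, for nonrandom $\eta\in[1/n,1]$,
\begin{equation}\label{eq:moments}
\E\min\{1,\eta/\rho(W_b)\}=\tO(\eta),\qquad \E\min\{1,\eta/\rho(W_b)^2\}=\tO(\sqrt\eta).
\end{equation}

\subsection{Comparison in distribution}

\begin{definition}\label{def:adm}
Let $b,\lambda$ be nonrandom with $|b|+|\lambda|\lesssim n^{-1/5}$. A random convex function $g$ is \emph{$(b,\lambda)$-admissible} if it can be coupled with $W$ so that the following holds with probability $1-O(n^{-2/5})$: $\max_{[-R,R]}|g|=\tO(1)$, and $g$ is an $\tO(n^{-2/5})$-fit to
\[
V(t)=W(t)+bt^4/4-\lambda St/2 .
\]
\end{definition}

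\begin{proposition}\label{prop:master}
There are continuous distribution functions $\Psi_n$, $\Psi_{n,1}$, $\Psi_{n,2}$, depending only on $n$, with the following properties. First, $\|\Psi_n^{(k)}\|_\infty\le C_k(\log n)^k$ for every $k\geq 1$, and $\|\Psi_{n,1}'\|_\infty=\tO(1)$. Second, every $(b,\lambda)$-admissible $g$ satisfies, uniformly in $s$:
\begin{enumerate}
\item[(i)] $\Prob(g(0)\le s)=\Psi_n(s)-\frac\lambda2\Psi_n''(s)+\tO(n^{-2/5})$.
\item[(ii)] $\Prob(g'(0)\le s)=\Psi_{n,1}(s)+\tO(n^{-1/5})$.
\item[(iii)] Let $\lambda=0$, and let $\varsigma$ be a random variable with $\Prob(|\varsigma-1|>n^{-2/5})=O(n^{-2/5})$. With probability $1-O(n^{-2/5})$ the equation $\sqrt r\,J_g(0;r)=\varsigma$ has a unique solution $\tilde r$, and $\tilde r\le R/2$. Moreover
\[
\Prob\big(\sqrt{\tilde r}\,g(0)/\varsigma\le s\big)=\Psi_{n,2}(s)+\tO(n^{-2/5}).
\]
\end{enumerate}
\end{proposition}

\begin{proof}
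We use the following observation three times. Suppose that $|T-\theta-N|\le\eta$ outside an event of probability $p$, where $N$ has a density bounded by $d$ and is independent of $(\theta,\eta,z)$. Then
\begin{equation}\label{eq:smooth}
|\Prob(T\le z)-\Prob(\theta+N\le z)|\le p+\E\min(1,2d\eta).
\end{equation}
Indeed, outside the exceptional event the two events can differ only if $|\theta+N-z|\le\eta$.

(i) The path $V$ is regular with high probability. Write
\[
V=W_b^\circ+Nt,\qquad W_b^\circ=W^\circ+bt^4/4,\qquad N=\Big(\frac1{2R}-\frac\lambda2\Big)S .
\]
By \eqref{eq:sym}, $g^V=g^{W_b^\circ}+N$ and $\rho(V)=\rho(W_b^\circ)=\rho(W_b)$. The variable $N$ is independent of $W_b^\circ$. It is centered normal with variance $v_\lambda=1/(2R)-\lambda+R\lambda^2/2$, so its density is $O(\sqrt R)$. By \eqref{eq:cmp2}, \eqref{eq:smooth} and \eqref{eq:moments},
\[
\Prob(g(0)\le s)=\Prob(g^V(0)\le s)+\tO(n^{-2/5}).
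\]
Now $g^V(0)=g^{W_b}(0)-\lambda\{W_b(R)-W_b(-R)\}/2$ is a reflection invariant function of $W_b$. By Lemma \ref{lem:CM} we may set $b=0$ at a cost $\tO(n^{-2/5})$. The probability then equals $\Psi(s;v_\lambda)$, where
\[
\Psi(s;v)=\E\,\Phi\big(v^{-1/2}\{s-g^{W^\circ}(0)\}\big)
\]
and $\Phi$ is the standard normal distribution function. We have $\partial_v\Psi=\frac12\partial_s^2\Psi$ and $|\partial_s^k\Psi|\le C_kv^{-k/2}$. Put $\Psi_n=\Psi(\cdot\,;1/(2R))$. Taylor's formula in $v$ gives $\Psi(s;v_\lambda)=\Psi_n(s)-\frac\lambda2\Psi_n''(s)+O(\lambda^2R^2)$, which proves (i).

(ii) The periodic fit is not equivariant under linear shifts, so we resample the linear component of the noise. By Lemma \ref{lem:CM} and maximal coupling, on an enlarged probability space there is a Brownian motion $W_1$ that equals $W_b$ on $[-R,R]$ with probability $1-\tO(n^{-1/5})$. Let
\[
\beta=\frac3{2R^3}\int_{-R}^Rt\,\dd W_1,\qquad W_2=W_1+(\beta'-\beta)t^2/2,
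\]
where $\beta'$ is a copy of $\beta$ independent of everything else. Since $W_1-\beta t^2/2$ is independent of $\beta$, the process $W_2$ is a Brownian motion and $(W_2,\beta')$ is independent of $\beta$.

With probability $1-\tO(n^{-1/5})$, the path $W_2$ is regular and the function $g+\lambda S/2+(\beta'-\beta)t$ is an $\tO(n^{-2/5})$-fit to it, bounded by $\tO(1)$. Then \eqref{eq:cmp2} gives
\[
\big|g'(0)-\{(g^{W_2})'(0)-\beta'+\beta\}\big|\le\tO(n^{-2/5})/\rho(W_2)^2 .
\]
Let $\Psi_{n,1}$ be the distribution function of the variable in braces. It depends only on $n$. Its density is bounded by the maximum density of $\beta$, which is $O(R^{3/2})$. Now apply \eqref{eq:smooth} with $N=\beta$, and then \eqref{eq:moments}.

(iii) Let $r_*=r(g^V)=r(g^{W_b^\circ})$. Work on the event that $V$ is regular, $|\varsigma-1|\le n^{-2/5}$, and the conditions of Definition \ref{def:adm} hold. By Lemma \ref{lem:compare}, $|J_{g^V}(0;r)-3r^2|\lesssim\min(\ell^2,\ell r)$ for $r\le R$. Hence $1/\ell\le r_*\lesssim\ell$. By \eqref{eq:cmp1},
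\[
\sqrt r\,\{J_g(0;r)-J_{g^V}(0;r)\}=\tO(n^{-2/5})\qquad\text{for }r_*/2\le r\le2r_* .
\]
By monotonicity of $J$, the function $\sqrt r\,J_{g^V}(0;r)$ is at least $\sqrt{r/r_*}$ for $r\ge r_*$, and at most $\sqrt{r/r_*}$ for $r\le r_*$. So $\tilde r$ exists and $\tilde r/r_*=1+\tO(n^{-2/5})$. It is unique because $\sqrt r\,J_g(0;r)$ is strictly increasing where it is positive. Together with \eqref{eq:cmp2} and $g(0)=\tO(1)$, this gives
\[
\Big|\frac{\sqrt{\tilde r}\,g(0)}{\varsigma\sqrt{r_*}}-g^V(0)\Big|\le\frac{\tO(n^{-2/5})}{\rho(V)} .
\]
Apply \eqref{eq:smooth} as in (i), with the threshold $z=s/\sqrt{r_*}$, which is a function of $W_b^\circ$. Since $\sqrt{r_*}\,g^V(0)$ is reflection invariant, Lemma \ref{lem:CM} again allows us to set $b=0$. This proves (iii), with $\Psi_{n,2}$ the distribution function of $\sqrt{r(g^W)}\,g^W(0)$. That variable is nondegenerate normal given $W^\circ$, so $\Psi_{n,2}$ is continuous.
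\end{proof}

\section{Proofs of the main results}\label{sec:proofs}

\subsection{The invelope}

\begin{lemma}\label{lem:H}
The function $\HH''$ is $(0,0)$-admissible, and $|\HH'''(0)|\lesssim\ell$ with high probability. The function $G$ has bounded derivatives of all orders, and
\[
\|G-\Psi_n\|_\infty=\tO(n^{-2/5}),\qquad \|G''-\Psi_n''\|_\infty=\tO(n^{-1/5}).
\]
\end{lemma}

\begin{proof}
Apply Lemma \ref{lem:loc} to $(\HH'',\HH-\YY)$ with $D=\R$, $\gamma=12t^2$, $u=e$, $M=W$ and $\nu$ equal to Lebesgue measure. With high probability, $W$ oscillates by $O(\sqrt{\log n})$ on every unit interval in $[-2n,2n]$, and $|W(t)|\le n+|t|$ for all $t$. This gives (d). If $\HH>\YY$ on a half-line, then $\HH$ is a cubic there. That is impossible since $\YY(t)\sim t^4$, so (e) holds. Hence, with high probability, $\HH''$ is a $0$-fit to $W$ and obeys the stated bounds.

Proposition \ref{prop:master}(i) now gives $\|G-\Psi_n\|_\infty=\tO(n^{-2/5})$. The Landau--Kolmogorov inequality $\|f^{(k)}\|_\infty^2\le C_k\|f\|_\infty\|f^{(2k)}\|_\infty$ on $\R$ yields
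\[
\|\Psi_{2n}^{(k)}-\Psi_n^{(k)}\|_\infty\le C_k(\log n)^k\,\tO(n^{-1/5}).
\]
Summing along $n,2n,4n,\dots$ shows that the derivatives of every order converge uniformly, and gives the bound for $G''$.
\end{proof}

\subsection{The estimators}
We translate so that $x_0=0$.

\begin{proposition}\label{prop:est}
Let $\lambda=0$ in model (R) and $\lambda=w_0h$ in model (L), and put $\kappa=w'(0)/(4w_0)$. For some $b$ there is a $(b,\lambda)$-admissible function $g$ with
\[
g(0)=T_n,\qquad g'(0)=T_n'+\kappa hT_n .
\]
If $\kappa=0$, then $g(t)=\{\hat g_n(ht)-g_0(0)-g_0'(0)ht\}/a$.
\end{proposition}

\begin{proof}
Let $P(x)=\int_{-\infty}^xw$, let $P_n$ be the empirical distribution function of the $X_i$, and put $d_0=1/(2K^2)$. With high probability the range of the $X_i$ contains $[-d_0,d_0]$, and we work on this event.

\smallskip
\emph{Step 1: optimality conditions.} In model (R) put
\begin{gather*}
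\Gamma_n(x)=\frac1n\sum_i\{\hat g_n(X_i)-Y_i\}(x-X_i)_+,\\
\psi(v)=v,\qquad \nu_n=P_n,\qquad M_n(x)=\frac1n\sum_{X_i\le x}\xi_i .
\end{gather*}
Adding a positive multiple of $(x-\cdot)_+$ to $\hat g_n$ preserves convexity, so $\Gamma_n\ge0$. Small negative multiples are also allowed when $x$ is a kink of $\hat g_n$ or is not interior to the range of the design. At these points $\Gamma_n(x)=0$.

In model (L) let $\hat F_n$ be the distribution function of $\hat f_n$, and put
\begin{gather*}
\Gamma_n(x)=\int_{-\infty}^x(P_n-\hat F_n),\\
\psi(v)=1-e^{-v},\qquad \nu_n=P,\qquad M_n=P-P_n .
\end{gather*}
By Lemma \ref{lem:LC}, $\Gamma_n\ge0$ on the range of the data, with equality at the kinks. So in both models $(\hat g_n,\Gamma_n)$ is a convex pair on $(-d_0,d_0)$, and there
\begin{equation}\label{eq:kkt}
\dd\Gamma_n'=\psi(\hat g_n-g_0)\,\dd\nu_n-\dd M_n .
\end{equation}
By Lemma \ref{lem:coupling} we may assume that, with high probability,
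\begin{equation}\label{eq:kmt}
\sup_x|M_n(x)-\sigma n^{-1/2}B(P(x))|\lesssim(\log n)^3/n,
\end{equation}
where $B$ is a Brownian motion in (R) and a Brownian bridge in (L).

\smallskip
\emph{Step 2: touch points on both sides.} We show that, with probability $1-O(n^{-4/5})$, $\Gamma_n$ has a zero in each of the two intervals $\pm(d_0/2,d_0)$. Suppose that it has none in one of them, say $I$. Then $\hat g_n$ is affine on $I$. As in \eqref{eq:concave}, $E=\sup_I|\hat g_n-g_0|\gtrsim1$, and $|\hat g_n-g_0|\ge E/2$ on a subinterval of length $\gtrsim1$.

In model (L) this forces $\int(\hat f_n^{1/2}-f_0^{1/2})^2\gtrsim1$. By Lemma \ref{lem:LC} and Markov's inequality, that event has probability $O(n^{-4/5})$.

In model (R), equation \eqref{eq:kkt} holds on all of $\R$. Let $(\tau_1,\tau_2)$ be the component of $\{\Gamma_n>0\}$ containing $I$. Its ends are design points, and $\hat g_n$ is affine on it. Let $q$ interpolate $g_0-\hat g_n$ linearly between the design points in $[\tau_1,\tau_2]$. Then $q$ is convex. Since $|g_0|\le K$ and $|\hat g_n|\le E+K$ on $I$, we have $\|q\|_\infty\lesssim E$. With high probability, $\|P_n-P\|_\infty$ and $\|M_n\|_\infty$ are $O(\sqrt{\log n/n})$. Lemma \ref{lem:test} then gives
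\[
E^2\lesssim\int\chi\,(\hat g_n-g_0)^2\,\dd P_n\lesssim E\sqrt{\log n/n},
\]
which contradicts $E\gtrsim1$.

\smallskip
\emph{Step 3: a projective change of variable.} Put
\[
j(t)=1+\kappa ht,\qquad x(t)=\frac{ht}{j(t)},\qquad D=\Big\{\frac{x}{h(1-\kappa x)}:|x|<d_0\Big\}.
\]
Since $|\kappa|d_0\le1/8$, the map $x(\cdot)$ is an increasing bijection from $D$ onto $(-d_0,d_0)$. On $D$ we have $1/2\le j\le2$ and $x'=h/j^2$, and $|D|\asymp1/h$.

For a function $f$ let $(\mathcal Tf)(t)=j(t)f(x(t))$. Differentiation gives
\[
(\mathcal Tf)'(t)=\kappa hf(x(t))+\frac h{j(t)}f'(x(t)),\qquad \dd(\mathcal Tf)'(t)=\frac h{j(t)}\,\dd f'(x(t)).
\]
So $\mathcal T$ preserves convexity, affine pieces, signs and zeros. Let $L_0$ be the tangent line of $g_0$ at zero, and set
\[
g=\frac{\mathcal T(\hat g_n-L_0)}a,\qquad \gamma=\frac{\mathcal T(g_0-L_0)}a,\qquad \Gamma=\frac{\mathcal T\Gamma_n}{w_0ah^2},\qquad e=g-\gamma .
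\]
Then $(g,\Gamma)$ is a convex pair on $D$, and $g(0)$ and $g'(0)$ have the stated values. By \eqref{eq:kkt}, $\Gamma'=A-M$ with $M(0)=0$, $\dd A=u\,\dd\nu$, and
\[
u=\frac ja\,\psi\Big(\frac{ae}j\Big),\qquad \dd\nu=\frac{\dd\nu_n(x(t))}{w_0hj^2},\qquad \dd M=\frac{\dd M_n(x(t))}{w_0ahj}.
\]
We have $\gamma(0)=\gamma'(0)=0$ and $\gamma''(t)=24g_0''(x(t))/\{g_0''(0)j(t)^3\}$. Therefore
\begin{equation}\label{eq:gamma}
\gamma(t)=12t^2+bt^3+O(h^2t^4)
\end{equation}
for a nonrandom $b$ with $|b|\lesssim h$. The choice of $\kappa$ makes the linear term vanish in the expansion
\begin{equation}\label{eq:omega}
\omega(t):=\frac{w(x(t))}{w_0\,j(t)^4}=1+O(h^2t^2).
\end{equation}
By \eqref{eq:scales}, \eqref{eq:kmt} and integration by parts, uniformly on $D$,
\begin{equation}\label{eq:M}
M(t)=\int_0^t\frac{\dd B(P(x(s)))}{\sqrt{w_0h}\,j(s)}+\tO(h^2).
\end{equation}

We check the conditions of Lemma \ref{lem:loc}. Condition (a) follows from the formula for $\gamma''$. Condition (b) is immediate for the fixed design and in (L). For the random design it holds with high probability by Bernstein's inequality, since a unit interval in $t$ contains on average $\asymp nh$ design points. Condition (c) follows from $|\psi(v)|\ge\min(|v|,1)/2$ and $1/a\asymp|D|^2$. The Gaussian process in \eqref{eq:M} has increments of variance $O(|t-s|)$. So with high probability it oscillates by $O(\sqrt{\log n})$ on every unit interval in $D$, which gives (d). Condition (e) is Step 2.

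We conclude that, with probability $1-O(n^{-4/5})$, the touch points are $\ell$-dense in $[-R,R]$ and $|g|+|e|+|e'|=\tO(1)$ there.

\smallskip
\emph{Step 4: the drift.} From now on $|t|\le R$. We claim that
\begin{equation}\label{eq:A}
A(t)-A(0)=\int_0^te+\tO(h^2).
\end{equation}
In model (L), $\dd\nu=\omega\,\dd t$ and $u=e+O(ae^2)$, so the claim follows from \eqref{eq:omega}. In model (R), $u=e$. By Bernstein's inequality and a union bound, with high probability $P_n-P$ oscillates by $\tO(\sqrt{h/n})=\tO(h^3)$ on $[x(-R),x(R)]$. For the fixed design this bound is trivial. Hence $\nu(I)=\int_I\omega+\tO(h^2)=|I|+\tO(h^2)$, uniformly over intervals $I\subset[-R,R]$. Since $|e|+|e'|=\tO(1)$, integration by parts gives \eqref{eq:A}.

\smallskip
\emph{Step 5: the noise.} We claim that, for a two-sided Brownian motion $W$ and with high probability,
\begin{equation}\label{eq:noise}
M(t)=W(t)-\lambda St/2+\tO(h^2).
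\end{equation}
In model (R) define $W$ by $W(0)=0$ and $\dd B(P(x(t)))=\{w(x(t))x'(t)\}^{1/2}\,\dd W(t)$. The integral in \eqref{eq:M} is then $\int_0^t\sqrt\omega\,\dd W$. By \eqref{eq:omega} this is $W(t)+\tO(h^2)$, uniformly in $t$, with high probability.

In model (L) let $p\lesssim hR$ be the length of the interval $[P(x(-R)),P(x(R))]$. On this interval the increments of the bridge can be written as
\[
\dd B(v)=\dd\tilde B(v)-c_p\tilde S\,\dd v,\qquad c_p=\frac{1-\sqrt{1-p}}p=\frac12+O(p),
\]
where $\tilde B$ is a Brownian motion and $\tilde S$ is its increment over the interval. Indeed, the two sides have the same covariance because $2c_p-pc_p^2=1$. Define $W$ from $\tilde B$ as in model (R). The term $\dd\tilde B$ contributes $W(t)+\tO(h^2)$ to \eqref{eq:M}. With high probability $S=\tO(1)$ and $\tilde S=\sqrt{w_0h}\,\{S+\tO(h)\}$. The second term therefore contributes
\[
-c_p\tilde S\int_0^t\frac{w(x(s))x'(s)}{\sqrt{w_0h}\,j(s)}\,\dd s=-\frac{w_0h}2\,St+\tO(h^2).
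\]
This proves \eqref{eq:noise}.

Finally, insert \eqref{eq:gamma}, \eqref{eq:A} and \eqref{eq:noise} into $\Gamma'=A-M$. We obtain
\[
\int_0^tg-\Gamma'(t)=4t^3+W(t)+bt^4/4-\lambda St/2-A(0)+\tO(h^2),
\]
so $g$ is $(b,\lambda)$-admissible.
\end{proof}

\subsection{Completion of the proofs}

\begin{proof}[Proof of Theorems \ref{thm:R} and \ref{thm:L}]
By Proposition \ref{prop:est}, Proposition \ref{prop:master}(i) and Lemma \ref{lem:H}, uniformly in $s$,
\begin{align*}
\Prob(T_n\le s)&=\Psi_n(s)-\frac\lambda2\Psi_n''(s)+\tO(n^{-2/5})\\
&=G(s)-\frac\lambda2G''(s)+\tO(n^{-2/5}).
\end{align*}
In model (R), $\lambda=0$. In model (L), $\lambda=f_0(x_0)h=\{24f_0(x_0)^2/g_0''(x_0)\}^{2/5}n^{-1/5}$. Also $\|G''\|_\infty>0$, because a distribution function cannot be affine.

For the last statement of Theorem \ref{thm:L}, note that with probability $1-O(n^{-2/5})$,
\[
\frac{f_0(x_0)-\hat f_n(x_0)}{af_0(x_0)}=\frac{1-e^{-aT_n}}a=T_n+\tO(n^{-2/5}).
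\]
Since $G-\frac\lambda2G''$ has a bounded derivative, the expansion carries over.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:der}]
Let $G_1$ be the distribution function of $\HH'''(0)$. With probability $1-O(n^{-2/5})$ we have $T_n'=g'(0)+\tO(n^{-1/5})$, where $g$ is given by Proposition \ref{prop:est}. Apply Proposition \ref{prop:master}(ii) to $g$ and to $\HH''$, and use $\|\Psi_{n,1}'\|_\infty=\tO(1)$. This proves the first claim. It also shows that $G_1$ is continuous and that
\[
|G_1(s)-G_1(s')|=\tO(|s-s'|+n^{-1/5}).
\]

Now let $g_0'(x_0)=0$, $|s|\le R$ and $x=x_0+hs$. Assumption \ref{ass} holds at $x$ with $2K$ in place of $K$. The scales \eqref{eq:scales} at $x$ are those at $x_0$ multiplied by $1+O(hR)$. Moreover $g_0'(x)=(a/h)\{24s+O(hR^2)\}$. When $x$ is interior to the range of the data, $\hat m_n\le x$ if and only if $\hat g_n'(x)\ge0$. The first claim, applied at $x$, therefore gives
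\[
\Prob(\hat m_n\le x_0+hs)=1-G_1(-24s)+\tO(n^{-1/5}).
\]
Since $|\HH'''(0)|\lesssim\ell=o(R)$ with high probability, monotonicity in $s$ extends this to $|s|>R$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:CI}]
Here $\kappa=\lambda=0$. With $g$ as in Proposition \ref{prop:est}, we have $J_{\hat f_n}(x_0;hr)=aJ_g(0;r)$ and $a\sqrt{nh}=\sigma$. So $\tilde r=\hat r/h$ solves $\sqrt r\,J_g(0;r)=\varsigma$ with $\varsigma=\hat\sigma/\sigma$, and the statistic in the theorem equals $\sqrt{\tilde r}\,g(0)/\varsigma$. Apply Proposition \ref{prop:master}(iii) to $g$, and to $\HH''$ with $\varsigma=1$. This gives the bound. It also shows that the distribution function of $\mathbb L$ is a uniform limit of continuous functions. The coverage statement follows.
\end{proof}

\section{Concluding remarks and open questions}\label{sec:final}

We have determined the accuracy of the invelope approximation for the convex LSE, up to logarithms and uniformly over a smoothness class, and exactly for the log-concave MLE. The statistical model enters only through Proposition \ref{prop:est}. The two questions on isotonic regression posed at the end of \cite{HK} are not treated here. In the convex setting, two problems remain.

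\begin{question}
Can the logarithmic factor in Theorem \ref{thm:R} be removed, and what is the term of order $n^{-2/5}$ for a fixed regression function?
\end{question}

Proposition \ref{prop:lower} concerns the worst case over a class. Identifying the next term would require an argument finer than a coupling in supremum norm.

\begin{question}
What is the coverage error of the intervals of \cite{DHS}, which use the length of the linear piece of the fit in place of $\hat r$?
\end{question}

Theorem \ref{thm:stab} controls integrals of the fit, which is enough for $\hat r$. It does not by itself control the positions of the knots.

\appendix

\section{Proof of the coupling lemma}

\begin{lemma}\label{lem:coupling}
In each model the data can be constructed together with a process $B$ so that \eqref{eq:kmt} holds with high probability. The process $B$ is a Brownian motion in (R) and a Brownian bridge in (L).
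\end{lemma}

\begin{proof}
Model (L) follows from Lemma \ref{lem:KMT}(ii) and the quantile transformation. The fixed design follows from Lemma \ref{lem:KMT}(i), because with high probability a Brownian motion oscillates by $O(\sqrt{\log n})$ on every unit interval in $[0,n]$.

For the random design we use the truncation argument of Mack and Silverman \cite{MS}. Write $X_i=P^{-1}(U_i)$ and $\xi_i=Q(V_i)$, where the $(U_i,V_i)$ are i.i.d.\ uniform on $[0,1]^2$ and $Q$ is the quantile function of $\xi_1$. Let $Q_n$ be $Q$ clipped at $\pm C\log n$. For large $C$, with high probability $Q_n(V_i)=\xi_i$ for all $i$. Also $|\int Q_n|+|\,\|Q_n\|_{L^2}-\sigma|=O(n^{-10})$. With $\alpha_n$ as in Lemma \ref{lem:KMT}(iii),
\[
\sum_{U_i\le u}Q_n(V_i)=nu\int_0^1Q_n+\int_0^1Q_n(v)\,\alpha_n(u,\dd v).
\]
The function $Q_n$ is monotone and $O(\log n)$. By integration by parts, replacing $\alpha_n$ by its Gaussian approximation costs $O((\log n)^3)$. The last integral then becomes $\sqrt n\,\{\|Q_n\|_{L^2}B(u)-u\mathbb W(1,1)\int Q_n\}$, where $B(u)=\|Q_n\|_{L^2}^{-1}\int Q_n(v)\,\mathbb W(u,\dd v)$ is a standard Brownian motion. Put $u=P(x)$ and divide by $n$.
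\end{proof}

\section{Technical tools}

Parts (i) and (ii) of the next lemma are due to Koml\'os, Major and Tusn\'ady \cite{KMT}. Part (iii) is due to Tusn\'ady \cite{Tus}; see \cite{CL} for a full proof.

\begin{lemma}[Hungarian couplings]\label{lem:KMT}
For each $n$, each of the following bounds holds with high probability on a suitable probability space.
\begin{enumerate}
\item[(i)] For errors as in model (R) and a Brownian motion $B$,
\[
\max_{k\le n}\Big|\sum_{i\le k}\xi_i-\sigma B(k)\Big|\lesssim\log n .
\]
\item[(ii)] For i.i.d.\ uniform $U_i$ and a Brownian bridge $B$,
\[
\sup_u|\#\{i\le n:U_i\le u\}-nu-\sqrt nB(u)|\lesssim\log n .
\]
\item[(iii)] For i.i.d.\ uniform $(U_i,V_i)$ on $[0,1]^2$, put $\alpha_n(u,v)=\#\{i\le n:U_i\le u,V_i\le v\}-nuv$. For a Brownian sheet $\mathbb W$,
\[
\sup_{u,v}\big|\alpha_n(u,v)-\sqrt n\,\{\mathbb W(u,v)-uv\mathbb W(1,1)\}\big|\lesssim(\log n)^2 .
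\]
\end{enumerate}
\end{lemma}

The next identity follows from Stein's lemma and the formula for the divergence of a projection onto a polyhedron; see \cite{MW} and \cite[Section 2]{TT}.

\begin{lemma}[Degrees of freedom]\label{lem:df}
Let $Z\sim\mathcal N(0,vI_m)$, and let $\Pi Z$ be its Euclidean projection onto a nonempty convex polyhedron. Let $d$ be the dimension of the face that contains $\Pi Z$ in its relative interior. Then $\E d=v^{-1}\E\langle Z,\Pi Z\rangle$.
\end{lemma}

The first statement below is from \cite[Theorems 2.1 and 2.4]{DR}. The second is the univariate case of the risk bound in \cite{KS}.

\begin{lemma}[The log-concave MLE]\label{lem:LC}
The function $\log\hat f_n$ is finite and piecewise linear on $[\min_iX_i,\max_iX_i]$, and $\hat f_n=0$ elsewhere. On this interval $\int_{-\infty}^x(P_n-\hat F_n)\ge0$, with equality at the kinks of $\log\hat f_n$. Uniformly over log-concave densities $f_0$ on $\R$,
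\[
\E\int(\hat f_n^{1/2}-f_0^{1/2})^2=O(n^{-4/5}).
\]
\end{lemma}

\end{document}
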